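\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title[Maximal chains of partitions]{Asymptotics for maximal chains in the refinement order on integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

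\begin{abstract}
Let $f(n)$ count the ways of breaking a pile of $n$ indistinguishable objects into singletons by $n-1$ successive splittings. In 1975, Erd\H{o}s, Guy, and Moon proved that $\log f(n)=\frac n2\log n+O(n)$. We determine $\log f(n)$ up to $O(n^{\frac12+\varepsilon})$. There are infinitely many terms above this threshold, and we have the asymptotic expansion
$$
\log f(n)=\frac n2\log n-\frac n2+\kappa_2n^{\frac34}+\kappa_3n^{\frac58}+\kappa_4n^{\frac9{16}}+\cdots,
$$
where the $\kappa_s$ are positive constants given by determinants of the discrete sine kernel. We deduce that almost every splitting sequence has about $\frac12\kappa_sn^{\frac12+2^{-s}}$ steps whose smaller piece has size $s$. The main tool is a stability estimate for operators on Young's lattice near the Plancherel measure.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A \emph{partition} $\lambda\vdash n$ expresses $n=|\lambda|$ as a sum of positive integers $\lambda_1\ge\lambda_2\ge\cdots$, called its \emph{parts}. Hardy and Ramanujan \cite{HR} showed that there are $\exp(\pi\sqrt{2n/3}+O(\log n))$ of them. The partitions of $n$ are partially ordered by \emph{refinement}, where $\mu$ covers $\lambda$ if $\mu$ is obtained by merging two parts of $\lambda$ (see \cite{Ziegler}). A maximal chain leads from $(1,\dots,1)$ to $(n)$ in $n-1$ merges, and we write $f(n)$ for the number of maximal chains. This sequence begins \cite{OEIS}
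$$
1,\ 1,\ 1,\ 2,\ 4,\ 11,\ 33,\ 116,\ 435,\ 1832,\ \dots.
$$
In population genetics, these chains occur as the possible histories of the block sizes in Kingman's coalescent \cite{SSV}.

For set partitions, the analogous count is $n!(n-1)!/2^{n-1}$. No such formula is known for $f(n)$. Its growth was studied by Erd\H{o}s, Guy, and Moon \cite{EGM}, who proved that there are constants $C_1,C_2>0$ with
\begin{equation*}
C_1^n\,n^{\frac n2}<f(n)<C_2^n\,n^{\frac n2}.
\end{equation*}
This leaves an uncertainty of order $n$ in $\log f(n)$, and we know of no sharper estimate in the literature.

We find all terms of $\log f(n)$ which exceed $\sqrt n$ by a power of $n$. Their coefficients come from the discrete sine kernel
$$
K^\phi(x,y):=\frac{\sin(\phi(x-y))}{\pi(x-y)},\qquad K^\phi(x,x):=\frac{\phi}{\pi}.
$$
For $0<\phi<\pi$, let $K_m$ be the matrix $(K^\phi(x,y))_{0\le x,y\le m}$, and let $\Lambda_m:=K_m(1-K_m)^{-1}$. For $s\ge1$, we define
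\begin{equation}\label{omega}
\omega_s(\phi):=\sum_{0=x_1<\dots<x_s}\det\left(1-K_{x_s+1}\right)\det\left(\Lambda_{x_s+1}(x_i,x_j+1)\right)_{1\le i,j\le s},
\end{equation}
where the $x_i$ are integers, and
$$
w_s:=2\int_0^\pi\omega_s(\phi)\sin(\phi)\,d\phi .
$$
We have $\omega_1(\phi)=\sin(\phi)/\pi$ and $w_1=1$, and Lemma~\ref{Sine} shows that $0<w_s<\infty$ for every $s$. Starting from $c_1:=1$, for $s\ge2$ we let
\begin{equation}\label{kappa}
c_s:=\sqrt{\frac{w_sc_{s-1}}{w_{s-1}}}\qquad\text{and}\qquad\kappa_s:=\frac{4c_s}{1+2^{1-s}}.
\end{equation}

\begin{theorem}\label{Main}
For every fixed $r\ge2$, as $n\to\infty$ we have
$$
\log f(n)=\frac n2\log n-\frac n2+\sum_{s=2}^r\kappa_s\,n^{\frac12+2^{-s}}+O\left(n^{\frac12+2^{-r-1}}\right).
$$
\end{theorem}

\begin{example}
For $r=3$, the theorem reads
$$
\log f(n)=\frac n2\log n-\frac n2+\frac83\,w_2^{\frac12}\,n^{\frac34}+\frac{16}{5}\,w_2^{-\frac14}w_3^{\frac12}\,n^{\frac58}+O\left(n^{\frac9{16}}\right).
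$$
\end{example}

\begin{remark}
The exponents accumulate at $\frac12$, so Theorem~\ref{Main} gives $f(n)$ up to a factor $\exp(O(n^{\frac12+\varepsilon}))$ for every $\varepsilon>0$. We do not obtain an asymptotic equivalent for $f(n)$ itself.
\end{remark}

Each term of the expansion is produced by one kind of merge. For a maximal chain, let $N_s$ be the number of steps in which the smaller of the two merged parts equals $s$.

\begin{corollary}\label{Typical}
Fix $s\ge2$, and choose a maximal chain uniformly at random. Then the following hold as $n\to\infty$.
\begin{enumerate}[leftmargin=*]
\item[\rm(1)] For every fixed $t\in\R$, we have
$$
\log\E\left(e^{tN_s}\right)=\left(\kappa_s\left(e^{\frac t2}-1\right)+o(1)\right)n^{\frac12+2^{-s}}.
$$
\item[\rm(2)] The ratio $N_s/n^{\frac12+2^{-s}}$ converges in probability to $\frac12\kappa_s$.
\end{enumerate}
\end{corollary}

The following informal picture explains the exponents. After $\theta^2$ steps, the large parts form a Young diagram with about $\theta$ corners. Most steps merge a $1$ with a large part, and so they build a standard Young tableau. A part of size $2$ can be created in only one way, but it can later be absorbed in about $w_2\theta$ ways. It therefore pays to create such parts at a rate of order $\theta^{1/2}$ per $\theta$ steps. It pays in turn to promote about $\theta^{1/4}$ of them to size $3$, about $\theta^{1/8}$ to size $4$, and so on. The difficulty is that the absorptions disturb the diagram on which they act. To reach every term, we must control this disturbance with relative error $n^{-\frac14+\varepsilon}$.

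We proceed as follows. Section~\ref{Section2} contains the required estimates for Young's lattice (see Theorem~\ref{Stability}). They are proved with free fermions, in the form used by Okounkov \cite{Okounkov}. In Section~\ref{Section3} we prove a weighted version of Theorem~\ref{Main}, which also gives Corollary~\ref{Typical}. The upper bound comes from a differential inequality. The lower bound comes from the entropy of a modified Plancherel growth process, and it uses formulas of Kerov \cite{Kerov}. Section~\ref{Section4} contains examples.

\section{Estimates for operators on Young's lattice}\label{Section2}

Borodin, Okounkov, and Olshanski \cite{BOO} and Johansson \cite{Johansson} showed that the discrete sine kernel governs the bulk local statistics of the Plancherel measure. We need a quantitative statement of this kind for certain off-diagonal operators of unbounded range. We also need it for vectors which are close to the Plancherel measure only in the sense of energy. Implied constants in this section depend only on $s$.

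\subsection{Statement of the results}

Let $\Y$ be the set of all partitions, viewed as an orthonormal basis of $\ell^2(\Y)$. We write $\nu'$ for the conjugate of $\nu$, and $\dim\nu$ for the number of standard tableaux of shape $\nu$. An \emph{$s$-move} $\nu\to_s\mu$ adds $s$ to one part of $\nu$, possibly a part $0$, and then reorders the parts. Equivalently, it adds one box to each of $s$ consecutive columns. Since $\nu$ has at most $\sqrt{2|\nu|}$ distinct parts, it is the start of at most $1+\sqrt{2|\nu|}$ such moves and the end of at most $\sqrt{2|\nu|}$. We define
$$
W_s\nu:=\sum_{\nu\to_s\mu}\mu,\qquad U:=W_1,\qquad D:=U^*,\qquad L\nu:=|\nu|\,\nu .
$$
For $\theta\ge0$ and finitely supported $v$, we let
$$
H:=L-\theta(U+D)+\theta^2,\qquad \cE(v):=\ip{v,Hv}+(\theta+1)\|v\|^2,\qquad \Omega:=e^{-\frac{\theta^2}2}\sum_{\nu\in\Y}\frac{\theta^{|\nu|}\dim\nu}{|\nu|!}\,\nu .
$$
The squared coordinates of $\Omega$ form the mixture of the Plancherel measures $P(\nu):=(\dim\nu)^2/|\nu|!$ in which $|\nu|$ is Poisson distributed with mean $\theta^2$.

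\begin{theorem}\label{Stability}
For every $s\ge1$, the following hold.
\begin{enumerate}[leftmargin=*]
\item[\rm(1)] If $\theta\ge2$, then $\|W_s^*\Omega-w_s\theta\,\Omega\|\ll\sqrt\theta\log\theta$.
\item[\rm(2)] If $\theta\ge0$ and $v,v'\in\ell^2(\Y)$ are finitely supported, then
$$
\left|\ip{v,W_sv'}-w_s\theta\ip{v,v'}\right|\ll\log(\theta+2)\left(\|v\|\,\cE(v')^{\frac12}+\|v'\|\,\cE(v)^{\frac12}\right).
$$
\end{enumerate}
\end{theorem}

We record two elementary bounds. The relation $DU-UD=1$ (see \cite{Stanley}) shows by induction that $U$ has norm $\sqrt{k+1}$ on the span of the partitions of $k$. If $v_k$ is the component of $v$ in this span, then $2|\ip{v,Uv}|\le\sum_k(\sqrt k+\sqrt{k+1})\|v_k\|^2$. Hence
\begin{equation}\label{size}
\cE(v)\ge\big\|\big(\sqrt L-\theta\big)v\big\|^2 .
\end{equation}
Next, by Schensted's theorem and a first moment count (see Chapter~1 of \cite{Romik}), a Plancherel partition of $k$ satisfies
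\begin{equation}\label{row}
P(\nu_1\ge m)=P(\nu_1'\ge m)\le\frac1{m!}\binom km .
\end{equation}

\subsection{Free fermions}

We use the infinite wedge space $\cF$, as in Appendix~A of \cite{Okounkov}. Let $\Z':=\Z+\frac12$. The space $\cF$ has an orthonormal basis $e_S=\delta_{x_1}\wedge\delta_{x_2}\wedge\cdots$. It is indexed by the sets $S=\{x_1>x_2>\cdots\}\subset\Z'$ which differ from $\Z'_{<0}$ in finitely many places. We call the elements of $S$ \emph{particles}. For $\xi\in\ell^2(\Z')$, let $\psi^*(\xi)$ be exterior multiplication by $\xi$, let $\psi(\xi)$ be its adjoint, and put $\psi_x:=\psi(\delta_x)$. These operators satisfy the canonical anticommutation relations.

We identify $\nu\in\Y$ with $e_S$ for $S=\{\nu_i'-i+\frac12:i\ge1\}$. Then $U$ and $L$ are the restrictions of $\sum_x\psi_{x+1}^*\psi_x$ and $\sum_{x>0}x\psi_x^*\psi_x+\sum_{x<0}|x|\psi_x\psi_x^*$. On $\ell^2(\Z')$, we let
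$$
\sigma\delta_x:=\delta_{x+1},\qquad\x\delta_x:=x\delta_x,\qquad h:=\x-\theta\left(\sigma+\sigma^{-1}\right).
$$
The vectors $\xi_k:=e^{\theta(\sigma-\sigma^{-1})}\delta_k$, for $k\in\Z'$, form an orthonormal basis with $h\xi_k=k\xi_k$. We have the commutation relations
$$
[D,U]=1,\qquad[L,U]=U,\qquad[U,\psi^*(\xi)]=\psi^*(\sigma\xi),\qquad[D,\psi^*(\xi)]=\psi^*\left(\sigma^{-1}\xi\right).
$$
They show that the unitary operator $e^{\theta(U-D)}$, whose series converges on finitely supported vectors, sends the empty partition to $\Omega$. They also show that it conjugates $L$ to $H$ and $\psi_k$ to $\psi(\xi_k)$.

Put $\beta_k:=\psi(\xi_k)$ for $k>0$ and $\beta_k:=\psi^*(\xi_k)$ for $k<0$. It follows that $\beta_k\Omega=0$, that the ordered products of distinct $\beta_k^*$ applied to $\Omega$ form an orthonormal basis of $\cF$, and that
\begin{equation}\label{energy}
\ip{v,Hv}=\sum_{k\in\Z'}|k|\,\|\beta_kv\|^2\ge0 .
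\end{equation}

We also recall quasi-free states (see Section~5.2 of \cite{BR}). Let $I\subset\Z'$ be finite, and let $0\le K\le1$ act on $\ell^2(I)$. On the $*$-algebra generated by the $\psi_x$ with $x\in I$, there is a state $\ip{\cdot}_K$ such that
\begin{equation}\label{Wick}
\ip{\psi^*(f_1)\cdots\psi^*(f_m)\psi(g_m)\cdots\psi(g_1)}_K=\det\left(\ip{g_i,Kf_j}\right).
\end{equation}
If $K<1$, then its density matrix is $\det(1-K)\bigoplus_m\bigwedge^m(K(1-K)^{-1})$. For $K$ acting on $\ell^2(\Z')$, the notation refers to the compression $\one_IK\one_I$. The state $A\mapsto\ip{\Omega,A\Omega}$ is $\ip{\cdot}_\Pi$, where $\Pi$ is the projection onto the negative spectrum of $h$.

\subsection{A commutator estimate}

For $B=\{x_1<\dots<x_s\}\subset\Z'$, let $J_B:=[x_1,x_s+1]\cap\Z'$. We define $T_Be_S:=e_{(S\setminus B)\cup(B+1)}$ if $S\cap J_B=B$, and $T_Be_S:=0$ otherwise. This shift preserves the order of the particles, and $T_B$ is an even polynomial in the $\psi_x,\psi_x^*$ with $x\in J_B$. On $\ell^2(\Y)$ we have $W_s=\sum_BT_B$. For a finite interval $I\subset\Z'$, we let
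$$
W_I:=\sum_{J_B\subset I}T_B .
$$

\begin{lemma}\label{Commutator}
For every finite interval $I$ and every $\xi\in\ell^2(\Z')$, we have
$$
\|[\psi^*(\xi),W_I]\|+\|[\psi(\xi),W_I]\|\ll\|\one_I\xi\| .
$$
\end{lemma}

\begin{proof}
Let $R:=[\psi^*(\xi),W_I]=\sum_{J_B\subset I}\sum_{x\in J_B}\xi(x)[\psi_x^*,T_B]$. We have $\|R\|^2\le\|RR^*+R^*R\|$. Odd operators supported on disjoint intervals anticommute, and so
$$
RR^*+R^*R=\sum_{J_B\cap J_C\ne\emptyset}\ \sum_{x\in J_B,\ y\in J_C}\xi(x)\overline{\xi(y)}\,\big\{[\psi_x^*,T_B],[T_C^*,\psi_y]\big\},
$$
where $J_B,J_C\subset I$ and braces denote the anticommutator. Each anticommutator is a signed sum of eight products, which contain each of $\psi_x^*,T_B,T_C^*,\psi_y$ once. Such a product sends a basis vector $e_S$ to $0$ or to some $\pm e_{S'}$.

We claim that in the second case, $(S,x)$ determines $(B,C,y)$ up to $O(1)$ choices. Each factor changes the number of particles in any interval by at most one. Moreover, $J_B$ and $J_C$ contain exactly $s$ particles when $T_B$ and $T_C^*$ act, respectively. So the interval $J_B\cup J_C$, which contains $x$, contains at most $2s+6$ particles of $S$. Only these particles and the one inserted at $x$ can be moved or removed, and each stays within distance one of its initial position. Therefore, every element of $B\cup C\cup\{y\}$ is within distance one of $x$, or of one of the $2s+6$ particles of $S$ nearest to $x$ on either side. This proves the claim. Taking adjoints, we see that $(S',y)$ determines $(B,C,x)$ up to $O(1)$ choices.

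Summing over all nonzero matrix entries of all the products, we obtain
$$
\ip{v,(RR^*+R^*R)v}\le\frac12\sum\left(|\xi(x)|^2|v(S)|^2+|\xi(y)|^2|v(S')|^2\right)\ll\|\one_I\xi\|^2\|v\|^2 .
$$
The same argument applies with $T_B^*$ in place of $T_B$. It bounds $[\psi^*(\xi),W_I^*]$, and hence also $[\psi(\xi),W_I]$.
\end{proof}

\subsection{Two comparison lemmas}

The next lemma is proved by resetting one mode at a time. This device is familiar from transport inequalities for product measures and product states (see \cite{DMTL,Marton}).

\begin{lemma}\label{Transport}
Let $A$ be a bounded operator on $\cF$, and put $d_k(A):=\max(\|[\beta_k,A]\|,\|[\beta_k^*,A]\|)$. For all $v,v'\in\cF$, we have
$$
\left|\ip{v,Av'}-\ip{\Omega,A\Omega}\ip{v,v'}\right|\le\sum_kd_k(A)\left(\|\beta_kv\|\,\|v'\|+\|v\|\,\|\beta_kv'\|\right).
$$
\end{lemma}

\begin{proof}
Write $\beta=\beta_k$, and define $\Phi_k(A):=\beta\beta^*A\beta\beta^*+\beta^*A\beta$. The anticommutation relations show that $\Phi_k(A)$ commutes with $\beta$ and $\beta^*$, and that
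\begin{equation}\label{reset}
A-\Phi_k(A)=\beta^*[\beta,A]\beta\beta^*+[A,\beta^*]\beta .
\end{equation}
If $j\ne k$ and $\gamma\in\{\beta_j,\beta_j^*\}$, then $[\gamma,\Phi_k(A)]=\beta\beta^*[\gamma,A]\beta\beta^*-\beta^*[\gamma,A]\beta$. Here, as in the definition of $\Phi_k$, the two summands act on $\ker\beta$ and on its orthogonal complement. Thus $\Phi_k$ increases neither $\|A\|$ nor any $d_j(A)$. By \eqref{reset}, it preserves $\ip{\Omega,A\Omega}$.

Enumerate $\Z'$ as $k_1,k_2,\dots$, and let $A_m:=\Phi_{k_m}\cdots\Phi_{k_1}(A)$. Telescoping \eqref{reset} bounds $|\ip{v,(A-A_m)v'}|$ by the right-hand side in the lemma. Furthermore, $A_m$ commutes with $\beta_{k_i}$ and $\beta_{k_i}^*$ for $i\le m$. Its matrix entries between basis vectors built from these modes therefore agree with those of the scalar $\ip{\Omega,A\Omega}$. Since $\|A_m\|\le\|A\|$, the operators $A_m$ converge weakly to this scalar.
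\end{proof}

We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

\begin{lemma}\label{Kernel}
If $0\le K,K'\le1$ act on $\ell^2(I)$, then $|\ip{W_I}_K-\ip{W_I}_{K'}|\ll\|K-K'\|_1$.
\end{lemma}

\begin{proof}
Let $A$ be a monomial as in \eqref{Wick}, and let $\xi$ be a unit vector. By the cofactor expansion, the derivative of $\ip{A}_K$ in the direction of the projection onto $\xi$ is $\ip{\{\psi(\xi),[A,\psi^*(\xi)]\}}_K$. By linearity, this holds for $A=W_I$. In this case the derivative is $O(1)$, by Lemma~\ref{Commutator}. We now diagonalize $K'-K$ and integrate along the segment from $K$ to $K'$.
\end{proof}

\subsection{The sine kernel}

We view $K^\phi$ as the projection on $\ell^2(\Z')$ onto the frequencies in $[-\phi,\phi]$, and we set $\omega_s(0)=\omega_s(\pi):=0$.

\begin{lemma}\label{Sine}
The series \eqref{omega} converges and has non-negative terms. The function $\omega_s$ is Lipschitz on $[0,\pi]$, and $w_s>0$. For every finite interval $I$, we have
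\begin{equation}\label{density}
\left|\ip{W_I}_{K^\phi}-|I|\,\omega_s(\phi)\right|\le s .
\end{equation}
\end{lemma}

\begin{proof}
If $\phi\in\{0,\pi\}$, then $\ip{W_I}_{K^\phi}=0$. Otherwise, the spectrum of $K_m$ lies in $(0,1)$, because a nonzero trigonometric polynomial cannot vanish on an arc. On the exterior algebra of $\ell^2(J_B)$, the operator $T_B$ is the matrix unit which sends $B$ to $B+1$. By the formula for the density matrix, the terms of \eqref{omega} are the numbers $\ip{T_B}_{K^\phi}$, with $B$ taken up to translation.

For odd $M<N$, consider the wedge product of the vectors $N^{-\frac12}(e^{2\pi ijx/N})_{0\le x<N}$ with $|j|<\frac M2$. Its coefficient at $x_1<\dots<x_M$ is a constant times $\prod_{i<j}\sin(\pi(x_j-x_i)/N)$, and this product is positive. Hence $T_B$ has non-negative expectation in the corresponding quasi-free state. The kernel of this state tends to $K^\phi$ as $N\to\infty$ with $\frac MN\to\frac\phi\pi$. Thus $\ip{T_B}_{K^\phi}\ge0$.

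By monotone convergence, $\ip{W_I}_{K^\phi}/|I|\to\omega_s(\phi)$ as $|I|\to\infty$. The limit is finite since $\|W_I\|\le|I|$. If $I$ is cut into two intervals $I_1$ and $I_2$, then the zero-one matrix $W_I-W_{I_1}-W_{I_2}$ has at most $s$ nonzero entries in each row and column. Therefore
\begin{equation}\label{cut}
\|W_I-W_{I_1}-W_{I_2}\|\le s .
\end{equation}
Applying this to many adjacent copies of $I$ gives \eqref{density}. Since $\|\one_I(K^\phi-K^{\phi'})\one_I\|_1=|I||\phi-\phi'|/\pi$, Lemma~\ref{Kernel} shows that $\omega_s$ is Lipschitz.

Finally, suppose that $B$ consists of adjacent sites. Then \eqref{Wick} and Heine's identity give
\begin{equation}\label{packed}
\ip{T_B}_{K^\phi}=\det\left(K^\phi(i,j+1)\right)_{1\le i,j\le s}=\frac1{s!(2\pi)^s}\int_{[-\phi,\phi]^s}\cos(p_1+\dots+p_s)\prod_{a<b}\left|e^{ip_a}-e^{ip_b}\right|^2dp .
\end{equation}
This is positive for $0<\phi<\frac\pi{2s}$, and so $w_s>0$.
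\end{proof}

\subsection{Proof of Theorem~\ref{Stability}}

Let $I=(-N,N)\cap\Z'$, where $N$ is a positive integer. If a move $\nu\to_s\mu$ does not occur in $W_I$, then $\mu_1>N$ or $\mu_1'>N$. By the Cauchy--Schwarz inequality and the bounds for the number of moves, every $v\in\ell^2(\Y)$ satisfies
\begin{equation}\label{truncate}
\|(W_s-W_I)^*v\|^2\ll\sum_{\max(\mu_1,\mu_1')>N}|\mu|\,|v(\mu)|^2 .
\end{equation}
By \eqref{row}, the Poissonized probability that $\mu_1\ge N$ is at most $(e\theta/N)^{2N}$. So if $v=\Omega$ and $N\ge3\theta$, then \eqref{truncate} is $O(1)$.

\subsubsection{Proof of Theorem~\ref{Stability} {\rm(1)}}

Let $\ell:=\lceil\sqrt\theta\rceil$, and let $N$ be the least multiple of $\ell$ with $N\ge3\theta$. The operator $\sum_k\beta_k^*\beta_k$ is at least $1$ on the orthogonal complement of $\Omega$. Thus Lemma~\ref{Commutator} gives
$$
\|W_I^*\Omega-\ip{W_I}_\Pi\,\Omega\|^2\le\sum_k\|[\beta_k,W_I^*]\Omega\|^2\ll\sum_k\|\one_I\xi_k\|^2=|I|\ll\theta .
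$$
It remains to prove that
\begin{equation}\label{mean}
\ip{W_I}_\Pi=w_s\theta+O\big(\sqrt\theta\log\theta\big).
\end{equation}

We cut $I$ into $O(\ell)$ intervals $I_j:=(j\ell,j\ell+\ell)\cap\Z'$, and we write $\one_j:=\one_{I_j}$. Let $h_j:=j\ell-\theta(\sigma+\sigma^{-1})$. Its negative spectral projection is $\Pi_j:=K^{\phi(j\ell/\theta)}$, where $\phi(u):=\arccos(\frac u2)$ is extended by constants outside $[-2,2]$. We claim that
\begin{equation}\label{trace}
\sum_j\|\one_j(\Pi-\Pi_j)\one_j\|_1\ll\ell\log\theta .
\end{equation}
Assuming this, \eqref{cut}, Lemma~\ref{Kernel}, and \eqref{density} give
$$
\ip{W_I}_\Pi=\sum_j\ell\,\omega_s\left(\phi\left(\tfrac{j\ell}\theta\right)\right)+O(\ell\log\theta).
$$
The function $\omega_s(\phi(u))$ has bounded variation, vanishes outside $[-2,2]$, and has integral $w_s$. Hence the sum is $w_s\theta+O(\ell)$, which gives \eqref{mean}.

To prove \eqref{trace}, consider the two measures on $\R$ which give a set $E$ the masses $\sum_j\tr(\one_j\one_E(h))$ and $\sum_j\tr(\one_j\one_E(h_j))$. Both have total mass $O(\theta)$, and both give mass $O(\ell)$ to any interval of length $\ell$. For the first, this holds because $h$ has simple spectrum $\Z'$. For the second, the mass equals $\frac\ell{2\pi}\int_{-\pi}^\pi\#\{j:j\ell-2\theta\cos p\in E\}\,dp$. If $\rho$ is either measure and $t\ge\ell$, it follows that
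\begin{equation}\label{spectral}
\int\frac{\ell\,d\rho(x)}{\ell+|x|}\ll\ell\log\theta\qquad\text{and}\qquad\int\frac{d\rho(x)}{x^2+t^2}\ll\min\left(\frac1t,\frac\theta{t^2}\right).
\end{equation}
The function
$$
g(x):=\frac12-\frac1\pi\arctan\left(\frac x\ell\right)=\frac12-\frac1\pi\int_\ell^\infty\operatorname{Re}\left(\frac1{x-it}\right)dt
$$
differs from the indicator function of $(-\infty,0)$ by at most $\ell/(\ell+|x|)$. By the first bound in \eqref{spectral}, we may replace $\Pi-\Pi_j$ in \eqref{trace} by $g(h)-g(h_j)$.

Put $R:=(h-it)^{-1}$ and $R_j:=(h_j-it)^{-1}$. Then $\one_j(R-R_j)\one_j=-\one_jR(\x-j\ell)R_j\one_j$. Since $[\x,R_j]=-R_j[\x,h_j]R_j$ and $\|[\x,h_j]\|\le2\theta$, we have
$$
\|(\x-j\ell)R_j\one_j\|_2\le\left(\ell+\frac{2\theta}t\right)\|R_j\one_j\|_2\le3\ell\,\|R_j\one_j\|_2 .
$$
The second bound in \eqref{spectral} now gives
$$
\sum_j\|\one_j(R-R_j)\one_j\|_1\le3\ell\Big(\sum_j\|\one_jR\|_2^2\Big)^{\frac12}\Big(\sum_j\|R_j\one_j\|_2^2\Big)^{\frac12}\ll\ell\min\left(\frac1t,\frac\theta{t^2}\right).
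$$
Integration over $t\ge\ell$ proves \eqref{trace}. \qed

\subsubsection{Proof of Theorem~\ref{Stability} {\rm(2)}}

We now take $N:=\lceil4\theta^2\rceil+1\ge3\theta$. If $|\mu|>N$, then $|\mu|\le4(\sqrt{|\mu|}-\theta)^2$. So \eqref{size} and \eqref{truncate} give $|\ip{v,(W_s-W_I)v'}|\ll\cE(v)^{\frac12}\|v'\|$.

We apply Lemma~\ref{Transport} to $A=W_I$. The numbers $\|\one_I\xi_k\|^2$ are at most $1$ and have sum $2N$. Hence Lemma~\ref{Commutator} and \eqref{energy} give
$$
\sum_kd_k(W_I)\|\beta_kv\|\ll\Big(\sum_k\frac{\|\one_I\xi_k\|^2}{|k|}\Big)^{\frac12}\ip{v,Hv}^{\frac12}\ll\sqrt{\log(\theta+2)}\ \cE(v)^{\frac12},
$$
and likewise for $v'$. Finally, we have $\ip{\Omega,W_I\Omega}=w_s\theta+O(\sqrt{\theta+1}\log(\theta+2))$. This follows from part (1) and \eqref{truncate} if $\theta\ge2$, and it is trivial otherwise. The error is acceptable because $\cE(v)\ge(\theta+1)\|v\|^2$. \qed

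\section{Proof of Theorem~\ref{Main} and Corollary~\ref{Typical}}\label{Section3}

\subsection{A weighted count}

Let $u=(u_s)_{s\ge1}$ be a sequence of positive numbers with $u_s=1$ for $s=1$ and for all large $s$. We give a merge of two parts $a\le b$ the weight $u_a$, and we give a chain the product of the weights of its merges. Let $f_u(n)$ be the total weight of the maximal chains. We define $c_s(u)$ and $\kappa_s(u)$ by \eqref{kappa}, with each $w_s$ replaced by $u_sw_s$.

\begin{theorem}\label{Weighted}
For fixed $u$ and $r\ge2$, as $n\to\infty$ we have
$$
\log f_u(n)=\frac n2\log n-\frac n2+\sum_{s=2}^r\kappa_s(u)\,n^{\frac12+2^{-s}}+O\left(n^{\frac12+2^{-r-1}}\right).
$$
\end{theorem}

The statement becomes stronger as $r$ grows, so we may assume that $r\ge3$ and that $u_s=1$ for $s>r$. From now on, implied constants may depend on $r$ and $u$. We put $\eta:=2^{-r}$, and for $1\le s\le r$ we let
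$$
X_s(\theta):=c_s(u)\,\theta^{2^{1-s}}\qquad\text{and}\qquad Y_s(\theta):=X_2(\theta)\cdots X_s(\theta),
$$
so that $Y_1=1$. By induction, \eqref{kappa} gives
\begin{equation}\label{XY}
X_s(\theta)Y_s(\theta)=u_sw_s\theta .
\end{equation}
For $s\ge2$, we also have
\begin{equation}\label{integral}
4\int_0^{\sqrt n}X_s(\theta)\,d\theta=\kappa_s(u)\,n^{\frac12+2^{-s}} .
\end{equation}

\subsection{The upper bound in Theorem~\ref{Weighted}}

In this subsection $\vartheta:=\theta+8$, and $X_s$ and $Y_s$ are evaluated at $\vartheta$. For $j\le r$, the function $Y_j$ is a constant times $\vartheta^{e_j}$, where $e_j:=1-2^{1-j}$. For $j>r$, we define
$$
e_j:=\min\left(2,\,e_r+(j-r)\eta\right)\qquad\text{and}\qquad Y_j:=\vartheta^{e_j}.
$$
Let $J$ be the least index with $e_J=2$. The differences $e_{j+1}-e_j$ are nonincreasing and begin with $\frac12,\frac14$. Hence for $a,b\ge2$ we have
\begin{equation}\label{concave}
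e_{a+b}-e_b\le e_{a+2}-e_2\le e_a .
\end{equation}

For $\lambda\vdash n$, let $k(\lambda):=\sum_i(\lambda_i-1)$ be the number of merges needed to reach $\lambda$ from $(1,\dots,1)$. Let $F(\lambda)$ be the total weight of the sequences of merges which do so. We consider
$$
v(\lambda):=F(\lambda)\frac{\theta^{k(\lambda)}}{k(\lambda)!}\prod_iY_{\lambda_i}\qquad\text{and}\qquad Z(\theta):=\sum_{\lambda\vdash n}v(\lambda)^2 .
$$
Note that $Z(0)=1$. A partition $\lambda\vdash n$ is determined by two pieces of data. One is the partition $\nu$ whose parts are the positive numbers $\lambda_i-r$. The other is the vector $\mathbf m$ of multiplicities of $2,\dots,r$. In this way, $v$ becomes a family of non-negative vectors $v_{\mathbf m}\in\ell^2(\Y)$, and we let the operators of Section~\ref{Section2} act on each member. We put $E:=\sum_{\mathbf m}\cE(v_{\mathbf m})$.

If $\lambda\to\mu$ merges the parts $a\le b$, then we let $g_{a,b}:=u_aY_{a+b}/(Y_aY_b)$. The recursion for $F$ gives
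$$
\sum_\mu k(\mu)v(\mu)^2=\theta\,\Sigma,\qquad\text{where}\quad\Sigma:=\sum_{\lambda\to\mu}g_{a,b}\,v(\lambda)v(\mu).
$$
Since $\theta\frac{d}{d\theta}\log Y_j\le e_j\le\min(j,r)-1$, we have $\theta\frac d{d\theta}\log v(\lambda)\le2k(\lambda)-|\nu|$. Therefore
\begin{equation}\label{ODE}
\frac\theta2Z'\le2\theta\,\Sigma-\ip{v,Lv}=\theta^2Z-\ip{v,Hv}+2\theta\left(\Sigma-\ip{v,Uv}\right).
\end{equation}

To bound $\Sigma$, we use the following observation. Suppose that in some family of merges, each $\lambda$ occurs at most $d(\lambda)$ times as a start and at most $d(\lambda)$ times as an end. Then the sum of $v(\lambda)v(\mu)$ over the family is at most $\sum_\lambda d(\lambda)v(\lambda)^2$. In particular, a single pair $(a,b)$ contributes at most $g_{a,b}Z$ to $\Sigma$. There are six cases.

\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item If $a=1$ and $b<r$, then $g_{a,b}=X_{b+1}$. These merges contribute at most $\sum_{s=2}^rX_sZ$.

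\item There are $O(1)$ other pairs with $b<J$. They have $g_{a,b}\ll\vartheta^\eta$ if $a=1$, and $g_{a,b}\ll1$ if $a\ge2$, by \eqref{concave}. They contribute $O(\vartheta^\eta Z)$.

\item If $a=1$ and $b\ge J$, then $g_{a,b}=1$. The merge adds a box to $\nu$ and fixes $\mathbf m$. The contribution is at most $\ip{v,Uv}$.

\item If $2\le a\le r$ and $b\ge J$, then $g_{a,b}=u_a/Y_a\ll\vartheta^{-\frac12}$. The merge applies an $a$-move to $\nu$ and lowers the multiplicity of $a$ by one. Write $\mathbf m^-$ for the new multiplicity vector. By Theorem~\ref{Stability} (2), the Cauchy--Schwarz inequality, and \eqref{XY}, the contribution of each $a$ is at most
$$
\frac{u_a}{Y_a}\sum_{\mathbf m}\ip{v_{\mathbf m^-},W_av_{\mathbf m}}\le X_aZ+O\left(\vartheta^{-\frac12}\log(\vartheta)\sqrt{ZE}\right).
$$

\item If $r<a<J\le b$, then $g_{a,b}\le\vartheta^{\eta-1}$, and for each $a$ we may take $d(\lambda)=\sqrt{2|\nu|}$. By \eqref{size}, we have $\ip{v,\sqrt Lv}\le\theta Z+\sqrt{ZE}$. The contribution is $O(\vartheta^\eta Z+\vartheta^{-\frac12}\sqrt{ZE})$.

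\item If $a\ge J$, then $g_{a,b}=\vartheta^{-2}$. There are at most $|\nu|$ pairs of part sizes exceeding $r$, and at most $|\nu|$ ways to split a part into two such parts. So we may take $d(\lambda)=|\nu|$. By \eqref{size}, the contribution is at most $\vartheta^{-2}(2\theta^2Z+2E)\le2Z+\frac E{4\vartheta}$.
\end{enumerate}

The terms involving $\sqrt{ZE}$ add up to at most $\frac E{4\vartheta}+O(\log^2(\vartheta)Z)$. Since $E\le\ip{v,Hv}+\vartheta Z$, we conclude that
$$
\Sigma-\ip{v,Uv}\le\frac{\ip{v,Hv}}{2\vartheta}+\Big(2\sum_{s=2}^rX_s+O\left(\vartheta^\eta\right)\Big)Z .
$$
We insert this into \eqref{ODE}. As $\ip{v,Hv}\ge0$ and $\theta\le\vartheta$, we obtain, uniformly in $n$ and $\theta>0$,
$$
\frac{Z'}{2Z}\le\theta+4\sum_{s=2}^rX_s+O\left(\vartheta^\eta\right).
$$
By \eqref{integral}, integration over $0\le\theta\le\sqrt n$ gives
$$
\frac12\log Z\left(\sqrt n\right)\le\frac n2+\sum_{s=2}^r\kappa_s(u)\,n^{\frac12+2^{-s}}+O\left(n^{\frac{1+\eta}2}\right).
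$$
For $n>r$, the term $\lambda=(n)$ shows that $Z(\sqrt n)^{\frac12}\ge f_u(n)\,n^{\frac{n-1}2}/(n-1)!$. The upper bound now follows from Stirling's formula. \qed

\subsection{Work of Kerov}

The \emph{Plancherel growth process} is the Markov chain on $\Y$ which starts at the empty partition and follows an edge $\nu\to_1\mu$ with \emph{transition probability} $\dim\mu/(|\mu|\dim\nu)$. It visits $\nu$ with probability $P(\nu)$. The reversed chain goes from $\mu$ to $\nu$ with \emph{cotransition probability} $\dim\nu/\dim\mu$. We write $\E_k$ for expectation over Plancherel partitions of $k$.

Let $x$ and $y$ run over the contents (column index minus row index) of the addable and removable boxes of $\nu$. Let $p_\nu(x)$ and $q_\nu(y)$ be the corresponding transition and cotransition probabilities. Kerov \cite{Kerov} showed that
\begin{equation}\label{KerovFormula}
G_\nu(z):=\frac{\prod_y(z-y)}{\prod_x(z-x)}=\sum_x\frac{p_\nu(x)}{z-x}\qquad\text{and}\qquad\frac1{G_\nu(z)}=z-\sum_y\frac{|\nu|\,q_\nu(y)}{z-y}.
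\end{equation}
We let $p^*(\nu)$ be the largest of the numbers $p_\nu(x)$ and $q_\nu(y)$.

\begin{lemma}\label{Moments}
For every fixed positive integer $d$ and all $k\ge1$, we have $\E_k\big((k\,p^*(\nu)^2)^d\big)\ll_dk$.
\end{lemma}

\begin{proof}
We may assume that $k$ is large. We first regard the $p_\nu(x)$ as masses on $\Z$. Adding a box of content $c$ multiplies $G_\nu(z)$ by $1+1/((z-c)^2-1)$. By \eqref{KerovFormula}, the mass at each $x$ with $|x-c|\ge2$ is multiplied by $1+1/((x-c)^2-1)$. The mass at $c$ disappears, the sites $c\pm1$ carried no mass before, and the total mass is unchanged. In particular, the largest mass grows by a factor of at most $\frac43$.

Suppose that the largest mass $M$ of $\nu$ sits at $x_0$. Let $R:=\lceil8d(\frac43)^d\rceil$ and $V_i:=[x_0-iR,x_0+iR]$. For $i=0,\dots,d-1$, we add the box whose content has the largest current mass in $V_i$. In this step, the mass outside $V_{i+1}$ increases by at most $2(\frac43)^dM/R\le\frac M{4d}$. Hence $V_i$ has mass at least $\frac M2$ after $i$ steps, and so every step has transition probability $\gg_dM$. The resulting partition $\mu$ satisfies
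$$
P(\mu)\gg_d\left(kM^2\right)^dP(\nu).
$$
We can recover $\nu$ from $\mu$, the number $x_0\in[-k,k]$, and $d$ contents in $V_d$. So each $\mu$ arises from $O_d(k)$ partitions $\nu$, and summation gives $\E_k((kM^2)^d)\ll_dk$.

For cotransitions, we remove boxes and use the masses $|\nu|q_\nu(y)$. A removal multiplies $1/G_\nu(z)$ by the same factor as above. The only change is that the total mass drops by $1$ at each step. The largest initial mass $M$ is at least $\sqrt{k/2}$, so this loss is at most $\frac M{4d}$. We obtain $\mu\vdash k-d$ with $P(\mu)\gg_d(M^2/k)^dP(\nu)$, and we conclude as before.
\end{proof}

\subsection{A modified growth process}

Let $m$ be a positive integer. A \emph{trajectory} is a sequence of $s$-moves, with $1\le s\le r$, which leads from the empty partition to a partition of $m^2$ and visits a partition of $j^2$ for each $j\le m$. Its \emph{$j$-th stage} runs from size $(j-1)^2$ to size $j^2$. For $2\le s\le r$, let $M_{j,s}$ be the number of $s$-moves in this stage. Using \eqref{XY}, we put
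\begin{equation}\label{z}
z_{j,s}:=\frac{X_s(j)\,j^{s-2}}{w_s}=\frac{u_s\,j^{s-1}}{Y_s(j)} .
\end{equation}
We write $\Ent$ for Shannon entropy.

\begin{prop}\label{Process}
There is a random trajectory $\tau$, whose endpoint has the Plancherel distribution, such that the following hold.
\begin{enumerate}[leftmargin=*]
\item[\rm(1)] For $1\le j\le m$ and $2\le s\le r$, we have
$$
\E(M_{j,s})=2X_s(j)+O(\log(2j))\qquad\text{and}\qquad\E\left((M_{j,s}-2X_s(j))^2\right)\ll X_s(j).
$$
\item[\rm(2)] We have
$$
\Ent(\tau)\ge\frac12\log\left(\left(m^2\right)!\right)+\sum_{j=1}^m\sum_{s=2}^r(1-\log z_{j,s})\,\E(M_{j,s})-O\left(m^{1+\eta}\right).
$$
\end{enumerate}
\end{prop}

\begin{proof}
We identify an $s$-move $\gamma$ with the path of $s$ edges which adds its boxes from left to right. For any path $\gamma$, let $P(\gamma)$ be the probability that the Plancherel growth process follows it. Put $\varepsilon:=\frac\eta{2r}$, and let $j_0$ be a large constant. For $j\ge j_0$ and $2\le s\le r$, we call an $s$-move within stage $j$ \emph{admissible} if all of its $s+1$ vertices satisfy $p^*(\nu)\le j^{\varepsilon-1}$. No move in an earlier stage is admissible.

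We reroute part of the Plancherel flow through the admissible moves. For an admissible $s$-move $\gamma$ in stage $j$, let $Q(\gamma):=z_{j,s}P(\gamma)$. For an edge $e$ and a vertex $\nu$, let
\begin{align*}
Q(e)&:=P(e)-\sum_{\gamma\ni e}Q(\gamma)=:(1-\alpha(e))P(e),\\
Q(\nu)&:=P(\nu)-\sum_{\nu\text{ interior to }\gamma}Q(\gamma)=:(1-\alpha(\nu))P(\nu).
\end{align*}
An edge $e$ lies in at most $s$ of the $s$-moves. For each of them, $P(\gamma)/P(e)$ is a product of $s-1$ transition and cotransition probabilities. Since $z_{j,s}\ll j^{s-\frac32}$, the edges in stage $j$ satisfy
$$
\alpha(e)\le\delta_j:=Cj^{\frac{\eta-1}2}
$$
for some constant $C$. Summing over the edges which leave $\nu$ shows that also $\alpha(\nu)\le\delta_j$. We choose $j_0$ so that $\delta_{j_0}\le\frac12$.

By construction, the values of $Q$ on the edges and admissible moves which leave $\nu$ add up to $Q(\nu)$. The same holds for those which enter $\nu$. Let $\tau$ be the Markov chain which leaves $\nu$ along an edge or admissible move $\gamma$ with probability $Q(\gamma)/Q(\nu)$. Then $\tau$ visits $\nu$ with probability $Q(\nu)$ and uses $\gamma$ with probability $Q(\gamma)$. If $|\nu|=m^2$, then $Q(\nu)=P(\nu)$.

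\smallskip
(1) The claims are trivial for $j<j_0$, so we fix $j\ge j_0$ and write $X_s=X_s(j)\ll\sqrt j$. Sums over $k$ run over $(j-1)^2\le k<j^2$. Let $\pi_s(\nu)$ be the sum of $P(\gamma)/P(\nu)$ over all $s$-moves $\gamma$ which start at $\nu$. Then
$$
(W_s^*\Omega)(\nu)=\theta^s\pi_s(\nu)\Omega(\nu).
$$
For $\theta=j$, each of our values $k$ has Poisson probability $\gg\frac1j$. Thus Theorem~\ref{Stability} (1) gives
$$
\sum_k\E_k\left(\left(j^{s-1}\pi_s(\nu)-w_s\right)^2\right)\ll\log^2j .
$$
Let $\rho_s(\nu)$ be the sum of $Q(\gamma)/P(\nu)$ over the admissible $s$-moves which start at $\nu$, so that $\rho_s(\nu)\le\delta_j$. It differs from $z_{j,s}\pi_s(\nu)$ only through the moves which are not admissible. Such a move starts at one of the last $s-1$ values of $k$, or else it contains a vertex with $p^*>j^{\varepsilon-1}$. By Lemma~\ref{Moments}, the total probability of the moves of the second kind decays faster than any power of $j$. Using \eqref{z}, we find that
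\begin{equation}\label{rate}
\sum_k\E_k\left(\left(\rho_s(\nu)-\frac{X_s}j\right)^2\right)\ll\frac{\log^2j}j .
\end{equation}
Since $\E(M_{j,s})=\sum_k\E_k(\rho_s(\nu))$, the first claim follows from the Cauchy--Schwarz inequality.

Let $\Gamma_s$ be the sum of $\rho_s(\nu)/(1-\alpha(\nu))$ over the vertices from which $\tau$ makes a step in stage $j$. Each summand is the conditional probability that this step is an $s$-move. By orthogonality of martingale differences, we have
$$
\E\left((M_{j,s}-\Gamma_s)^2\right)\le\E(M_{j,s})\ll X_s .
$$
As $\Gamma_s\le4j\delta_j$, it follows that $\E(M_{j,s}^2)\ll j^{1+\eta}$. The number of values of $k$ which $\tau$ skips is $A:=\sum_s(s-1)M_{j,s}$, and so $\E(A^2)\ll j^{1+\eta}$. Summing again over the visited vertices, we have
$$
|\Gamma_s-2X_s|\ll\sum_\nu\left|\rho_s(\nu)-\frac{X_s}j\right|+\delta_jX_s+\frac{(A+1)X_s}j .
$$
Since $Q(\nu)\le P(\nu)$, the estimate \eqref{rate} gives $\E((\Gamma_s-2X_s)^2)\ll j^\eta\ll X_s$. This proves the second claim.

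\smallskip
(2) A trajectory with endpoint $\mu$ determines a standard tableau, whose Plancherel probability is $\dim\mu/(m^2)!\le((m^2)!)^{-\frac12}$. By the Markov property, the probability of the trajectory equals this number times
$$
\prod_{j,s}z_{j,s}^{M_{j,s}}\prod_e(1-\alpha(e))\prod_\nu(1-\alpha(\nu))^{-1}.
$$
Here $e$ runs over its $1$-moves and $\nu$ over the vertices it visits. Therefore
\begin{multline*}
\Ent(\tau)\ge\frac12\log\left(\left(m^2\right)!\right)-\sum_{j,s}\E(M_{j,s})\log z_{j,s}\\
-\sum_eP(e)(1-\alpha(e))\log(1-\alpha(e))+\sum_\nu P(\nu)(1-\alpha(\nu))\log(1-\alpha(\nu)).
\end{multline*}
We have $\alpha(1-\alpha)\le-(1-\alpha)\log(1-\alpha)\le\alpha$. Moreover, an $s$-move has $s$ edges and $s-1$ interior vertices. So the second line is at least
$$
\sum_{j,s}\big(s(1-\delta_j)-(s-1)\big)\E(M_{j,s})=\sum_{j,s}\E(M_{j,s})-O\left(m^{1+\eta}\right).\qedhere
$$
\end{proof}

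\subsection{The lower bound in Theorem~\ref{Weighted}}

Let $m$ be the largest integer with $m^2+5r^2m\le n$, so that $m=\sqrt n+O(1)$. We call a trajectory \emph{good} if its endpoint has at most $3m$ parts. For $2\le t\le r$, we let
$$
A_{j,t}:=\sum_{s=t}^rM_{j,s}\qquad\text{and}\qquad A_j:=\sum_{t=2}^rA_{j,t}=\sum_{s=2}^r(s-1)M_{j,s}.
$$

From a good trajectory, we build maximal chains in three phases.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item We create a stock of $5m$ parts of each size $2,\dots,r$, by a fixed sequence of merges with $1$'s.
\item We carry out the stages in order. A move which adds $s$ to a part $a\ge0$ becomes the merge of $s$ and $r+a$. Stage $j$ has $2j-1-A_j$ such merges. For each $t$, we insert $A_{j,t}$ merges of $1$ and $t-1$ among them, in arbitrary positions.
\item We merge the remaining $O(\sqrt n)$ parts in any one way.
\end{enumerate}

All required parts are available. Indeed, the inserted merges in stage $j$ produce $A_{j,s}$ parts of size $s$ and use $A_{j,s}-M_{j,s}$ of them. So the stock is restored at the end of every stage, except for one part of size $r$ for each move with $a=0$. There are at most $3m$ such moves, and a stage has fewer than $2m$ merges. Furthermore, at most $m^2+5r^2m\le n$ of the $1$'s are used in the first two phases.

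In the second phase, the inserted merges are exactly those whose larger part is less than $r$. Hence the chain determines both the trajectory and the insertions. It follows that
\begin{equation}\label{count}
f_u(n)\ge e^{-O(\sqrt n)}\sum_{\tau\text{ good}}\prod_{j=1}^m\Theta_j(\tau),\qquad\text{where}\quad\Theta_j:=\frac{(2j-1)!}{(2j-1-A_j)!}\prod_{s=2}^r\frac{u_s^{M_{j,s}}}{A_{j,s}!}.
\end{equation}

Now let $\tau$ be the random trajectory of Proposition~\ref{Process}. By \eqref{row}, it fails to be good with probability at most $(e/3)^{6m}$. The sum of $\prod_j\Theta_j$ over all trajectories is at most $n^{O(n)}$. We apply Jensen's inequality separately to the good trajectories and to the others, and obtain from \eqref{count} that
\begin{equation}\label{Gibbs}
\log f_u(n)\ge\Ent(\tau)+\sum_{j=1}^m\E(\log\Theta_j)-O\left(\sqrt n\right).
\end{equation}

Fix $j$, and write $X_t=X_t(j)$. By \eqref{z}, we have $u_s/z_{j,s}=\prod_{t=2}^s(X_t/j)$. Since $A_j\le(1-\frac1r)2j$, Stirling's formula gives
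$$
\log\Theta_j-\sum_{s=2}^rM_{j,s}\log z_{j,s}\ge\sum_{t=2}^rA_{j,t}\left(1+\log\frac{2X_t}{A_{j,t}}\right)-O\left(\frac{A_j^2}j+\log(2j)\right).
$$
For $A\ge0$ and $a>0$, we have $A(1+\log\frac aA)\ge a-(A-a)^2/a$. Note that $X_s^2\ll X_t$ for $s>t$. Proposition~\ref{Process} (1) therefore gives $\E((A_{j,t}-2X_t)^2)\ll X_t$ and $\E(A_j^2)\ll j$. Hence
$$
\E(\log\Theta_j)+\sum_{s=2}^r(1-\log z_{j,s})\,\E(M_{j,s})\ge4\sum_{s=2}^rX_s(j)-O(\log(2j)).
$$
Combining this with \eqref{Gibbs} and Proposition~\ref{Process} (2), we arrive at
$$
\log f_u(n)\ge\frac12\log\left(\left(m^2\right)!\right)+4\sum_{s=2}^r\sum_{j=1}^mX_s(j)-O\left(n^{\frac{1+\eta}2}\right).
$$
Since $m^2=n+O(\sqrt n)$, Stirling's formula and \eqref{integral} complete the proof of Theorem~\ref{Weighted}. \qed

\subsection{Proof of Theorem~\ref{Main} and Corollary~\ref{Typical}}

\begin{proof}[Proof of Theorem~\ref{Main}]
This is Theorem~\ref{Weighted} with all weights equal to $1$.
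\end{proof}

\begin{proof}[Proof of Corollary~\ref{Typical}]
Take $u_s=e^t$ and $u_i=1$ for $i\ne s$, so that $\E(e^{tN_s})=f_u(n)/f(n)$. By \eqref{kappa}, we have $\kappa_i(u)=\kappa_i$ for $i<s$, and $\kappa_s(u)=e^{\frac t2}\kappa_s$. Theorem~\ref{Weighted} with $r=s$ now gives (1). The function $\kappa_s(e^{\frac t2}-1)$ has derivative $\frac12\kappa_s$ at $t=0$. So (2) follows from Markov's inequality for $e^{tN_s}$, with $t$ small and of either sign.
\end{proof}

\section{Examples}\label{Section4}

\begin{example}
We bound the constant $\kappa_2$. By \eqref{packed}, the first term in the series for $\omega_2(\phi)$ is
$$
\frac{\sin^2(\phi)-\phi\sin(\phi)\cos(\phi)}{\pi^2},
$$
and this is a lower bound for $\omega_2(\phi)$. In the other direction, positivity of the density matrix gives $2\ip{T_B}_{K^\phi}\le\ip{T_B^*T_B+T_BT_B^*}_{K^\phi}$. Summing over $B$ up to translation, we see that $\omega_s(\phi)$ is at most the probability that a given site is occupied and the next one is empty. This probability is $(\phi(\pi-\phi)+\sin^2(\phi))/\pi^2$. Integration gives
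$$
\frac{32}{9\pi^2}\le w_2\le\frac{32}{3\pi^2},\qquad\text{and so}\qquad1.6<\kappa_2<2.8 .
$$
By Corollary~\ref{Typical}, almost every maximal chain therefore has between $0.8\,n^{\frac34}$ and $1.4\,n^{\frac34}$ merges whose smaller part is $2$.
\end{example}

\begin{example}
Let $\Delta(n):=\log f(n)-\frac n2\log n+\frac n2$. The values of $f(n)$ below are taken from \cite{OEIS}.

\medskip
\begin{center}
\begin{tabular}{|c|r|c|c|}
\hline\rule[-2mm]{0mm}{7mm}
$n$ & $f(n)$ & $\Delta(n)$ & $\Delta(n)/n^{3/4}$\\ \hline
$10$ & $1832$ & $\approx1.00$ & $\approx0.18$\\
$15$ & $6237505$ & $\approx2.84$ & $\approx0.37$\\
$20$ & $71158660160$ & $\approx5.03$ & $\approx0.53$\\
$25$ & $1861978821637735$ & $\approx7.42$ & $\approx0.66$\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent
By Theorem~\ref{Main}, the last column tends to $\kappa_2$. These values of $n$ are far too small to show the limit, since $n^{\frac34}$ exceeds $\sqrt n$ by a factor of less than $2.3$ throughout the table.
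\end{example}

\end{document}
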